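# A short proof of cutoff for mixtures of permuted Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dubail proved that a mixture of two sparse Markov chains, one of them relabelled by a uniform permutation, has cutoff at an entropic time $(\log n)/h$ from a typical state, with window $O(\sqrt{\log n})$. Reversibility is not assumed. We give a short, elementary and self-contained proof. It also yields his polylogarithmic bound on the worst-case mixing time.

## 1. Introduction

### 1.1 The theorem

Let $P_1,P_2$ be stochastic matrices on $[n]$, let $p_1,p_2:[n]^2\to[0,1]$ satisfy $p_1+p_2=1$, and let $\sigma$ be a uniform permutation of $[n]$. Consider the chain
$$K(x,y)=p_1(x,\sigma(x))\,P_1(x,y)+p_2(x,\sigma(x))\,P_2(\sigma(x),\sigma(y)).$$
Assume the following for $i=1,2$, with constants independent of $n$.

- **(H1)** The nonzero entries of $P_i$ are bounded below, and its column sums are bounded above.
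- **(H2)** The function $p_i$ is bounded below.
- **(H3)** From each state, at least three states are accessible under $P_1$ and at least two under $P_2$, the state itself included.
- **(H4)** There is a constant $l$ such that all but $o(n)$ states $a$ have this property: if $P_i(a,b)>0$, then $a$ is accessible from $b$ in at most $l$ steps of $P_i$.

When $K$ has a unique stationary law $\pi$, put $t_{\rm mix}(x,\varepsilon)=\inf\{t:\|K^t(x,\cdot)-\pi\|_{\rm TV}<\varepsilon\}$. "Whp" means with probability $1-o(1)$.

**Theorem 1 (Dubail [6]).** *Assume (H1)–(H4). There are a deterministic $h=\Theta(1)$ and a constant $a$ such that the following hold.*

*(a) Whp $K$ has exactly one closed communicating class, and this class is aperiodic.*

*(b) For each $\varepsilon\in(0,1)$ there is $C_\varepsilon$ such that, for each $x\in[n]$, whp*
$$t_{\rm mix}(x,\varepsilon)\le \frac{\log n}{h}+C_\varepsilon\sqrt{\log n},\qquad t_{\rm mix}(x,1-\varepsilon)\ge \frac{\log n}{h}-C_\varepsilon\sqrt{\log n}.$$

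*(c) For each $\varepsilon\in(0,1)$, whp $\max_x t_{\rm mix}(x,\varepsilon)\le(\log n)^a$.*

Parts (a) and (b) are the main theorem of [6], and (c) is its worst-case theorem. Our wording differs in two places. First, [6] writes (H4) as an equivalence, and we assume only one implication.

Second, [6] calls $K$ irreducible. This has to be read as in (a), because literal irreducibility can fail. Let $P_1=P_2$ consist of $3\times3$ blocks with entries $1/3$, plus $m\sim n^{2/3}$ states with no incoming transition, each leading into a different block. The hypotheses hold. Whp $\sigma$ maps one of these $m$ states to one of them, and then $K$ has a zero column. If $P_1$ and $P_2$ have no transient states, every transition of $K$ lies on a cycle, and (a) does give irreducibility.

### 1.2 Previous work and what is new

Entropic cutoff was proved for non-backtracking and directed walks by Ben-Hamou and Salez [1] and by Bordenave, Caputo and Salez [4]. For simple random walks it was proved by Berestycki, Lubetzky, Peres and Sly [2], by Hermon, Sly and Sousi [9], and recently by Sly and Yang [13]. These last three proofs use reversibility and an explicit stationary law.

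To my knowledge, the only proof of Theorem 1 is in [6], and it imports several results from the companion paper [7]. The contribution here is a new proof, which replaces each of the four main steps.

| Step | In [6, 7] | Here |
|---|---|---|
| Escape on the limiting tree | An invariant measure, a branching random walk, comparison with a reversible chain | The AM–GM inequality (Lemma 2) |
| Regeneration and entropy | Markov renewal theory, covariances of loop-erased weights | One supermartingale and i.i.d. blocks (Lemmas 3–5) |
| Upper bound | A weighted exploration, and a concentration inequality for polynomials on the symmetric group | A moment bound for disjoint paths (Lemma 9) |
| Stationary law | Order $\log n$ parallel walks on a tree with a cycle | Sprinkling (Lemma 11) |

The main saving comes from Lemma 9. It applies to a family of paths that depends on $\sigma$ in an arbitrary way, so we can define good paths by the inequality we need.

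Only textbook facts are quoted, but several ideas are borrowed.

- The tree comes from [6, 9], the use of a proxy for $\pi$ from [4], and regeneration from [2, 11].
- The symmetry behind Lemma 2, and its Step 2, are from [6].
- Taking the square root of a superharmonic function is the supersolution construction for Hardy inequalities [5].
- Measuring entropy by hitting probabilities follows [3], and the doubling bound for the variance is in the spirit of [12].
- Counting disjoint families goes back to [8, 10].

### 1.3 Conventions

The positive constants $c,C$ do not depend on $n$ and may change from line to line. We take $n$ large. We write $\mathbf P$ for the law of a walk in a fixed environment, and $\mathbb P$ for the joint law of environment and walk. Several walks in one environment are conditionally independent. All $o(1)$ terms are uniform in the starting state and in the stated range of times.

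Fix a constant $\delta>0$ below every nonzero product of a value of $p_i$ and an entry of $P_i$. By (H1), in-degrees and out-degrees are bounded. So for some constant $\Delta\ge2$, every ball of radius $r$ considered below has at most $\Delta^{r+1}$ points. We use (H3) in the following form.

**(B)** From each point, another point can be reached in one step of either chain, and two other points can be reached in at most two steps of $P_1$.

## 2. The walk on the tree

An *$i$-sheet* is a copy of $[n]$ carrying the chain $P_i$. We call $i$ its colour and write $\bar\imath=3-i$. We consider spaces in which every vertex $v$ lies in exactly one sheet of each colour, and so has two *labels* $\ell_1(v),\ell_2(v)\in[n]$.

The walk $X$ at $v$ picks colour $i$ with probability $p_i(v):=p_i(\ell_1(v),\ell_2(v))$. It then makes an *$i$-step*, which is a $P_i$-step in the $i$-sheet of $v$. Two vertices are adjacent if a step between them is possible in some direction, and $d$ is the graph distance. Put
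$$F(u,v)=\mathbf P_u(X_s=v\text{ for some }s\ge0).$$

The chain $K$ is the walk on the space $G$ that has one sheet of each colour, where the state $v$ has labels $(v,\sigma(v))$.

The *tree* $\mathcal T$ has a root $o$, with $\ell_1(o)=x$ and $\ell_2(o)$ uniform. The root is the *base* of one sheet of each colour. Generation by generation, every non-base vertex $v$ of an $i$-sheet becomes the base of a new $\bar\imath$-sheet, with an independent uniform label $\ell_{\bar\imath}(v)$. This new sheet and its descendants form the *branch* of $v$. The label $\ell_i(v)$ is not part of the branch.

The law of a branch depends only on its colour. We call an unexplored branch *fresh*. Every vertex separates $\mathcal T$ into a 1-side and a 2-side. In this section the walk starts at $o$.

### 2.1 Escape and dispersion

Let $\beta_i(v)$ be the probability that a walk making an $i$-step from $v$ is never at $v$ again. Put $\beta_*(v)=\min_i\beta_i(v)$. For $v\ne o$ put $\beta(v)=\beta_i(v)$, where $i$ is the colour of the branch of $v$. This is a function of that branch.

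**Lemma 2.** *For a fresh branch of either colour, $\mathbb E\beta\ge c$ and $\mathbb P(\beta<\varepsilon)\le C\exp(-\varepsilon^{-c})$ for all $\varepsilon>0$.*

*Proof. Step 1: the mean.* Temporarily make each step fatal with probability $\theta\in(0,1/2]$. Then $\beta\ge\theta$, so the logarithms below are integrable. No constant or error term will depend on $\theta$.

Take a fresh $i$-branch and identify the vertices of its top sheet with their labels. Let $u$ be its base, which is uniform, and write $\beta=\beta(u)$. For an out-neighbour $v\neq u$ in this sheet,
$$\beta\ge c\,\beta(v).\tag{1}$$

In the undirected graph of $P_i$, fix a maximal set of centres at mutual distances at least 5. Assign every label to a nearest centre. Each resulting *cell* contains the ball of radius 2 about its centre and lies in the ball of radius 4. By (B), it has at least 3 points if $i=1$, and at least 2 if $i=2$.

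Call a cell *regular* if every label within distance 4 of its centre has the property in (H4). All but $o(n)$ labels lie in regular cells. Two labels of a regular cell are accessible from each other in at most $8l$ steps.

Suppose that $u$ lies in a regular cell $Q$, and let $v\in Q\setminus\{u\}$. Let $\alpha(u,v)\ge c$ be the probability that the $P_i$-chain from $u$ hits $v$ before returning to $u$. Let $H\ge c$ be the same probability for our walk, started with an $i$-step. The steps of the walk in the top sheet follow the $P_i$-chain for as long as they last. Hence
$$\alpha(u,v)\le H+\beta\le H(1+C\beta).$$
From $v$, the probability of never hitting $u$ is at most $\beta/H$. So the probability $H'$ that the walk from $v$ fails to return to $v$ before hitting $u$ satisfies
$$H'\le p_i(v)\alpha(v,u)+\beta/H\le p_i(v)\alpha(v,u)(1+C\beta).$$

The expected number of visits to $v$ before returning to $u$ is $H/H'$. At each visit, the walk picks colour $\bar\imath$ and never comes back with probability $p_{\bar\imath}(v)\beta(v)$. These ways of escaping are disjoint, so
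$$\beta\,(1+C\beta)^2\ \ge\sum_{v\in Q\setminus\{u\}}\frac{\alpha(u,v)}{\alpha(v,u)}\,\frac{p_{\bar\imath}(v)}{p_i(v)}\,\beta(v).$$
By AM–GM,
$$\log\beta+C\beta\ \ge\ \log(|Q|-1)+\frac1{|Q|-1}\sum_{v\in Q\setminus\{u\}}\Big[\log\frac{\alpha(u,v)}{\alpha(v,u)}+\log\frac{p_{\bar\imath}(v)}{p_i(v)}+\log\beta(v)\Big].$$

Take expectations, using (1) for the $o(n)$ values of $u$ in irregular cells. The terms in $\alpha$ cancel by antisymmetry, and each $v\in Q$ receives the same total weight. Let $\beta^{(i)}$ be the escape probability of a fresh $i$-branch, and let $\kappa$ be the average of $\log(p_2/p_1)$ over $[n]^2$. We obtain
$$\begin{aligned}\mathbb E\log\beta^{(1)}+C\,\mathbb E\beta^{(1)}&\ge\mathbb E\log\beta^{(2)}+\kappa+\log2-o(1),\\ \mathbb E\log\beta^{(2)}+C\,\mathbb E\beta^{(2)}&\ge\mathbb E\log\beta^{(1)}-\kappa-o(1).\end{aligned}$$
Adding gives $\mathbb E\beta^{(1)}+\mathbb E\beta^{(2)}\ge c$. By (1), each term is at least $c$. Now let $\theta\downarrow0$.

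*Step 2: the tail.* Use (B) generation by generation. We find $2^k$ vertices lying $2k$ generations below the base, each reached by a self-avoiding path of at most $3k$ steps. Their branches are fresh and independent. By Step 1, one of them has $\beta(v)\ge c$ except with probability $(1-c)^{2^k}$. In that case $\beta\ge c\,\delta^{3k+1}$. This gives the tail bound. ∎

Define
$$\phi_j(v)=\sup_y\mathbf P_v(X_s=y\text{ for some }s\ge j).$$
Note that $F(u,v)\le\phi_j(u)$ whenever $d(u,v)\ge j$.

**Lemma 3.** *For all $t,j\ge0$ and $\varepsilon>0$,*
$$\mathbb P\big(\min_{s\le t}\beta_*(X_s)<\varepsilon\big)\le C(t+1)\exp(-\varepsilon^{-c}),\tag{2}$$
$$\mathbb E\,\phi_j(X_t)\le C(t+1)\exp(-j^{c}).\tag{3}$$

*Proof.* By (B), on each side of a vertex $v$ there are two vertices of a common 1-sheet that can be reached from $v$ in at most three steps. One of them, $z$, is not the base of that sheet, and its branch does not contain $v$. Therefore
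$$\beta_*(v)\ge\delta^4\min\{\beta(z):z\ne o,\ d(v,z)\le3\}.$$
Explore the tree along the walk, revealing at each time the ball of radius 3 around it. By time $t$ at most $C(t+1)$ vertices are discovered, and each has a fresh branch when it is discovered. Lemma 2 and a union bound give (2).

Fix $y$ and put $f=F(\cdot,y)$. Let $f_i$ be the mean of $f$ after an $i$-step from $v$. Then $p_1(v)f_1+p_2(v)f_2\le f(v)$. For at least one $i$, the vertex $y$ is not on the $i$-side of $v$, and then $f_i=(1-\beta_i(v))f(v)$. Jensen's inequality and the identity $2\sqrt u=1+u-(1-\sqrt u)^2$ give
$$\mathbf E_v\sqrt{f(X_1)}\le\sum_ip_i(v)\sqrt{f_i}\le\big(1-\delta\beta_*(v)^2/8\big)\sqrt{f(v)}.$$
The probability of visiting $y$ from time $j$ on is $\mathbf E_vf(X_j)$, and $f\le\sqrt f\le1$. Iterating, we get for $\varepsilon\le1$
$$\phi_j(v)\le(1-\delta\varepsilon^2/8)^j+\mathbf P_v\big(\min_{s<j}\beta_*(X_s)<\varepsilon\big).$$
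Take $v=X_t$ and $\varepsilon=j^{-1/3}$, and apply (2). ∎

### 2.2 Regeneration

Before each step, toss a coin that shows heads with probability $\delta$. On heads use colour 2. On tails choose the colour so that its overall law is correct.

A time $s\ge1$ is an *attempt* if $X_s$ is a new vertex, reached by a 1-step, and the next coin shows heads. It is a *regeneration* if, in addition, the walk never returns to $X_s$. Let $\tau_1<\tau_2<\cdots$ be the regenerations and put $Z_m=X_{\tau_m}$. The vertex $Z_m$ separates the walk before $\tau_m$ from the walk after $\tau_m$. In particular, $d(o,Z_m)\ge m$.

The *future* at $\tau_m$ consists of the branch of $Z_m$ and the walk, with its coins, from then on. The *past* consists of the rest of the tree and the walk until then. The $m$-th *block* is the part of the future at $\tau_m$ that lies in the past at $\tau_{m+1}$.

Let $\mathbb Q$ be the law of the 2-side of $o$ and the walk, conditioned on a first coin showing heads and no return to $o$. It does not depend on $x$. By Lemma 2, $\mathbb Q\le C\,\mathbb P$.

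**Lemma 4.**

*(i) There are infinitely many regenerations. The future at $\tau_m$ has law $\mathbb Q$ and is independent of the past. Hence the blocks are i.i.d.*

*(ii) Both $\tau_1$ and the gap $\tau_2-\tau_1$ exceed $t$ with probability at most $C\exp(-t^c)$.*

*(iii) The gap takes each of the values 2 and 3 with probability at least $c$.*

*Proof.* We first bound $\tau_1$. Put $j=\lceil\sqrt t\rceil$. Let $E$ be the event that, for every $s\le t$, the vertex $X_s$ is not visited from time $s+j$ on. By (3), $\mathbb P(E^c)\le C\exp(-t^c)$.

Let $\zeta_1$ be the first positive time at which a new vertex is visited, and let $\zeta_{m+1}$ be the first such time after $\zeta_m+j$. On $E$, every interval $(s,s+j]$ with $s\le t$ contains such a time. So $\zeta_m+j\le t$ for $m\le t/(2j)$.

Say that trial $m$ succeeds if there is an attempt at time $\zeta_m$ or $\zeta_m+1$, with no return to its vertex up to time $\zeta_m+j$. By (B) and Lemma 2, this has probability at least $c$ given the walk up to $\zeta_m$. On $E$, a successful trial gives a regeneration. Thus
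$$\mathbb P(\tau_1>t)\le\mathbb P(E^c)+(1-c)^{\lfloor t/(2j)\rfloor}\le C\exp(-t^c).$$
The same bound holds under $\mathbb Q$.

Now fix a finite trajectory $\omega$, with its coins, that ends with an attempt at a vertex $v$. Condition on the walk starting with $\omega$ and on the tree outside the branch of $v$. This branch is fresh, and the walk makes a 2-step from its base. If the walk never returns to $v$, then $\omega$ determines which earlier attempts are regenerations. So the event that the walk up to $\tau_m$ equals $\omega$ is either empty, or is the event that the walk starts with $\omega$ and never returns to $v$. By induction on $m$, this proves (i) and (ii).

For (iii), let the walk from the base of a fresh 2-branch make a 2-step and then a 1-step, both to new vertices, toss heads, and escape. This has probability at least $c$ and gives gap 2.

For gap 3, use two 1-steps instead. It suffices that a positive fraction of labels start a self-avoiding $P_1$-path of length 2. If $u$ does not, then by (B) it has two distinct out-neighbours $v,v'\neq u$, and $v$ must lead back to $u$. Then $v\to u\to v'$ is such a path. Since degrees are bounded, the fraction is at least $c$. ∎

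We now fix the scales
$$T=\big\lceil e^{(\log\log n)^2}\big\rceil,\qquad R=\lceil(\log\log n)^{A}\rceil,\qquad M=e^{R^2},\qquad L=\lceil(\log n)^{1/4}\rceil.$$
By Lemma 4, the constant $A\ge2$ can be chosen so that the event
$$\mathcal R=\{\text{any $R$ consecutive times in $[1,T]$ include a regeneration}\}$$
holds whp. Note that $T^C\Delta^{CR}=o(M)$ for every $C$, while $R$ and $\log M$ are $(\log n)^{o(1)}$.

**From now on, $(\log n)^{3/4}\le t\le T$.**

### 2.3 Entropy and loss of memory

**Lemma 5.** *There is $h\in[c,C]$, independent of $x$, such that for fixed $k,\lambda\ge1$ and $k$ walks on the same tree,*
$$\mathbb P\big(|\log F(o,X^{(i)}_t)+ht|>\lambda\sqrt t\ \text{ for all }i\le k\big)\le(C/\lambda^2)^k+o(1).$$

*Proof.* For $a<b$, let $e^{-W_{a,b}}$ be the probability that a new walk making a 2-step from $Z_a$ hits $Z_b$ before returning to $Z_a$. This is a function of blocks $a,\dots,b-1$, and $0\le W_{a,b}\le C(\tau_b-\tau_a)$. Decomposing into excursions from $Z_a$ gives
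$$\delta e^{-W_{a,b}}\le F(Z_a,Z_b)\le e^{-W_{a,b}}/\beta(Z_a).$$
By Lemma 2 and $\mathbb Q\le C\,\mathbb P$, it follows that
$$\|W_{a,b}+\log F(Z_a,Z_b)\|_2\le C.\tag{4}$$
The function $F$ is multiplicative across separating vertices. Hence
$$\|W_{a,e}-W_{a,b}-W_{b,e}\|_2\le C\qquad(a<b<e),$$
and $W_{a,b},W_{b,e}$ are independent.

Let $m_j$ and $s_j$ be the mean and standard deviation of $W_{1,1+j}$. We have shown that
$$|m_{i+j}-m_i-m_j|\le C,\qquad s_{i+j}\le(s_i^2+s_j^2)^{1/2}+C.$$
Fekete's lemma gives $|m_j-h_0j|\le C$ for some $h_0\le C$. The second inequality gives $\max_{j\le2^{r+1}}s_j\le\sqrt2\max_{j\le2^r}s_j+C$, so $s_j\le C\sqrt j$. Thus
$$\|W_{a,a+j}-h_0j\|_2\le C\sqrt j.\tag{5}$$
Moreover, $\mathbb Ee^{-W_{1,1+j}}\le\delta^{-1}\mathbb E_{\mathbb Q}\phi_j(o)\le C\exp(-j^c)$, where $\mathbb Q$ is viewed as a conditioning of $\mathbb P$. By Jensen's inequality, $m_j\ge j^c-C$. Taking $j$ to be a large constant shows that $h_0\ge c$. Let $\mu$ be the mean gap, and put $h=h_0/\mu$.

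Write $Y(s)=-\log F(o,X_s)$. For $s\le s'$ we have $Y(s')\le Y(s)+C(s'-s)$. If $s$ is a regeneration, then also $Y(s)\le Y(s')$. So on $\mathcal R$, for every $m$,
$$|Y(t)-Y(\tau_m)|\le C(|t-\tau_m|+R).$$
Take $m=L+\lfloor t/\mu\rfloor$, and let
$$E=\{|\tau_m-\tau_L-t|+|W_{L,m}-ht|>\lambda\sqrt t\}.$$
This event depends only on the future at $\tau_L$. By (5) and Chebyshev's inequality, $\mathbb P(E)\le C/\lambda^2$.

We have $Y(\tau_m)=Y(\tau_L)-\log F(Z_L,Z_m)$. On $\mathcal R$, both $\tau_L$ and $Y(\tau_L)$ are $O(LR)=o(\sqrt t)$. With (4), this shows that $|Y(t)-ht|\le C\lambda\sqrt t$ outside $E$, up to an event of probability $o(1)$.

Now take $k$ walks. The probability that one of them visits the vertex $Z_L$ of another is at most $k^2\,\mathbb E\phi_L(o)=o(1)$. Condition on $k$ trajectories up to their times $\tau_L$, none containing the endpoint of another. The branches at their endpoints are disjoint. As in the proof of Lemma 4(i), the $k$ futures are then independent with law $\mathbb Q$. So all $k$ copies of $E$ occur with probability at most $\mathbb P(E)^k+o(1)$. Rescaling $\lambda$ finishes the proof. ∎

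In $\mathcal T$ or $G$, let $B_v$ be the *labelled ball* at $v$. It consists of the centre $\ell_1(v)$ and the set of pairs $\{(\ell_1(u),\ell_2(u)):d(u,v)\le L\}$.

**Lemma 6.** *There is a law $\Lambda$, independent of $x$ and $t$, such that the law of $(B_o,B_{X_t})$ is within $o(1)$ of $\mathrm{Law}(B_o)\otimes\Lambda$ in total variation.*

*Proof.* Put $D=\lceil\sqrt{\log n}\rceil$, and let $t-D+U$ be the first regeneration at or after $t-D$. Condition on the past at $\tau_{L+1}$, which determines $B_o$. We may assume that $\tau_{L+1}\le(L+1)R$.

We use Ornstein's coupling between the later regenerations and a stationary renewal process with the same gap law. The delay of the latter has bounded mean. The two processes use equal gaps, except that a gap in $\{2,3\}$ is resampled for the second process from the law conditioned on $\{2,3\}$.

By Lemma 4(iii), their difference is a lazy simple random walk that moves with probability at least $c$. It starts within $(\log n)^{1/4+o(1)}$ of 0 whp. So whp it hits 0 within $(\log n)^{2/3}$ renewals, which is before time $t-D$. From then on, use equal gaps. Hence the conditional law of $U$ is within $o(1)$ of the stationary delay law.

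The future at $t-D+U$ has law $\mathbb Q$ and is independent of the past. So the triple formed by $B_o$, $U$ and this future is within $o(1)$ of a product law, whose last two factors do not depend on $x$ or $t$.

On $\mathcal R$, more than $L$ regenerations lie strictly between $t-D+U$ and $t$. Then $B_{X_t}$ can be read from this future, as the ball around its position at time $D-U$. Let $\Lambda$ be the law of that ball under the product law, with an arbitrary fixed value when it cannot be read. ∎

## 3. From the tree to the finite chain

Paths record the colours of their steps, and the *weight* of a path is its probability. Call a path $\gamma$ *nice* if $|s-s'|\le R$ whenever $\gamma_s$ and $\gamma_{s'}$ are equal, or are connected by edges of $\gamma$ of a single colour. Subpaths of nice paths are nice.

In $\mathcal T$, a path can re-enter a sheet only at the vertex where it left. So there, niceness means that no sheet is visited at two times more than $R$ apart. In particular, $X_{[0,T]}$ is nice on $\mathcal R$. Nice paths in $\mathcal T$ have two further properties.

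- **(N1)** They make at most $R$ steps in each sheet.
- **(N2)** Each vertex of a nice path from $u$ to $v$ is within $R$ steps, along the path, of a vertex that lies on every path from $u$ to $v$.

For (N2), list $u$, the vertices separating $u$ from $v$, and $v$. Every path from $u$ to $v$ visits these in order, and consecutive ones share a sheet.

In either space, let $g(u,v)$ be the total weight of the nice paths from $u$ to $v$ of length at most $T$. Then
$$\sum_vg(u,v)\le T+1,\qquad g(u,v)\le(T+1)F(u,v).\tag{6}$$
For $a\le b\le t$, let $w_{a,b}$ be the part of $g(X_a,X_b)$ that comes from paths staying within distance $R$ of $X_{[0,t]}$. Put $w=w_{0,t}$. In $\mathcal T$, (N2) gives $w_{a,b}=g(X_a,X_b)$.

**Lemma 7.** *Reveal at most $m$ vertices of $\mathcal T$ adaptively, starting with $o$. Suppose that each new vertex is adjacent to an earlier one, and is within distance $r$ of the base of the sheet in which it is found. Then $\mathcal T$ and $\sigma$ can be coupled so that, except with probability $m^2\Delta^{2r+2}/n$, the map $\ell_1$ is an isomorphism from the revealed induced subgraph onto an induced subgraph of $G$, preserving labels and colours.*

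*Proof.* When a vertex is revealed, one of its labels is known and the other is drawn uniformly. Declare failure if the drawn label is within distance $2r+1$ of the base label of an earlier sheet of the same colour, in the graph of the corresponding $P_i$. A union bound gives the stated probability.

Until failure, the balls of radius $r$ about the base labels of a given colour are disjoint and non-adjacent. So no label is repeated and no extra edge appears. Generate the corresponding value of $\sigma$ or $\sigma^{-1}$ by drawing uniform labels until an unused one appears, and use the first draw for $\mathcal T$. Until failure, the first draw is always accepted. ∎

Apply this with $r=R+L$ and $m=n^{o(1)}$, using (N1). We obtain the **local coupling**: for fixed $k$, we can couple $k$ walks of length $T$ from $x$ in $G$ with $k$ walks from $o$ in $\mathcal T$ so that, whp, the trajectories and the $L$-neighbourhood of their union correspond.

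**Proposition 8.** *The walk from $x$ in $G$ has the following properties.*

*(i) With $\mathbb P$-probability $1-o(1)$, the path $X_{[0,t]}$ is nice, $g(x,X_t)\le w+M/n$, and*
$$g(x,X_s)\,g(X_s,X_t)\le Mw+\frac3{Mn}\qquad(L\le s\le t-L).$$

*(ii) For each $\varepsilon>0$ there is $\lambda$ such that whp $\mathbf P_x(|\log w+ht|>\lambda\sqrt t)\le\varepsilon$.*

*(iii) The law of $(B_x,B_{X_t})$ is within $o(1)$ of $\mathrm{Law}(B_x)\otimes\Lambda$, and whp the two balls are disjoint.*

*Proof. Step 1: estimates on $\mathcal T$.* The walk eventually stays in the branch of $v\neq o$ with probability at least $\delta\beta(v)F(o,v)$. These events are disjoint within a generation. So these numbers sum to at most $T$ over generations $1,\dots,t$. Since $\mathbf P_o(X_t=v,\ X_{[0,t]}\text{ nice})\le g(o,v)$, we get
$$\mathbf P_o\big(X_{[0,t]}\text{ nice},\ g(o,X_t)\le\delta\beta(X_t)F(o,X_t)/T^2\big)\le1/T.$$
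By (2), whp $\delta\beta(X_t)\ge1/T$. With (6), whp
$$F(o,X_t)/T^3\le w\le(T+1)F(o,X_t).\tag{7}$$

Put $j=\lfloor(L-1)/R\rfloor=(\log n)^{1/4-o(1)}$. By (3) and Markov's inequality, whp $\phi_j(X_s)\le M^{-3}$ for all $s\le T$. On $\mathcal R$, positions at times at least $L$ apart are at distance at least $j$. Also $F(o,X_s)F(X_s,X_t)\le F(o,X_t)$. By (6) and (7), whp
$$w_{0,s}\le M^{-2},\qquad w_{s,t}\le M^{-2},\qquad w_{0,s}\,w_{s,t}\le Mw\qquad(L\le s\le t-L).\tag{8}$$

*Step 2: transfer.* The local coupling preserves niceness, the numbers $w_{a,b}$ and the labelled balls. So niceness and (8) hold whp in $G$. Part (iii) follows from Lemma 6, since $d(o,X_t)>2L$ on $\mathcal R$.

Let $q$ be the probability in (ii). Then $\mathbb Eq^k$ is the probability that $k$ walks all deviate. By Lemma 5, (7) and $\log T=o(\sqrt t)$, we can choose $\lambda$ so that $\mathbb Eq^k\le(\varepsilon/2)^k+o(1)$ for every fixed $k$. Hence $\mathbb P(q>\varepsilon)\le2^{-k}+o(1)$ for every $k$. This proves (ii).

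*Step 3: paths that leave the neighbourhood.* Fix $a\le b\le t$ and $j\le T$. Run $X$ for $t$ steps, and then a second walk $X'$ for $j$ steps from $X_a$. Reveal only the visited vertices, and stop as soon as either path ceases to be nice. By (N1), Lemma 7 applies with $r=2R+2$.

Suppose the coupling succeeds, both paths are nice, and $X'_j=X_b$. Then (N2) shows that $X'$ stays within distance $R$ of $X_{[0,t]}$. Summing the failure probability over $j$, we find that in $G$
$$\mathbb E\big[g(X_a,X_b)-w_{a,b};\ X_{[0,t]}\text{ nice}\big]\le CT^3\Delta^{4R}/n.$$
By Markov's inequality and a union bound, whp $g(X_a,X_b)\le w_{a,b}+M/n$ for all $a\le b\le t$. With (8),
$$g(x,X_s)\,g(X_s,X_t)\le Mw+\frac2{Mn}+\frac{M^2}{n^2},$$
which proves (i). ∎

## 4. Disjoint paths

We view a bijection as a set of pairs.

**Lemma 9.** *Let $\sigma$ be a uniform bijection between two sets of size $N$. Let $(A_\gamma)$ be a finite family of partial bijections, each of size at most $m$, with deterministic weights $c_\gamma\ge0$. Let $\Gamma$ be any subset of $\{\gamma:A_\gamma\subset\sigma\}$, depending arbitrarily on $\sigma$. Put*
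$$\rho=\sum_\gamma c_\gamma\,\mathbb P(A_\gamma\subset\sigma),\qquad\nu=\sum_{\gamma\in\Gamma}c_\gamma,\qquad V=\sum_{\substack{\gamma,\gamma'\in\Gamma\\A_\gamma\cap A_{\gamma'}\ne\emptyset}}c_\gamma c_{\gamma'}.$$
*If $k\ge2$ is an integer with $2k^2m^2\le N$, then $\mathbb E(\nu-\rho)_+\le2\rho/k+k\,\mathbb E\sqrt V$.*

*Proof.* We may assume $\rho>0$. Let $D$ be the sum of $c_{\gamma_1}\cdots c_{\gamma_k}$ over all $k$-tuples whose sets $A_{\gamma_i}$ are pairwise disjoint and contained in $\sigma$. A partial bijection of size $j\le km$ lies in $\sigma$ with probability between $N^{-j}$ and $2N^{-j}$. Hence $\mathbb ED\le2\rho^k$.

Expanding $\nu^k$ gives $\nu^k\le D+k^2V\nu^{k-2}$. If $\nu>k\sqrt V$, then
$$D^{1/k}\ge\nu\,(1-k^2V/\nu^2)^{1/k}\ge\nu-k^2V/\nu\ge\nu-k\sqrt V.$$
So $\nu\le D^{1/k}+k\sqrt V$ in all cases. Finally, $u^{1/k}\le1+u/k$ gives $D^{1/k}\le\rho+(\rho/k)D/\rho^k$. Take expectations. ∎

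If $B$ is a possible value of a labelled ball $B_y$ in $G$, then the event $\{B_y=B\}$ is exactly $\{B\subset\sigma\}$. Write $\operatorname{pr}(B)$ for its probability. Our proxy for the stationary law is
$$\hat\pi(y)=\Lambda(B_y)/\operatorname{pr}(B_y).$$
It depends on neither $x$ nor $t$, and $\mathbb E\sum_y\hat\pi(y)\le1$.

**Proposition 10.** *There is a random variable $\xi\ge0$ with $\mathbb E\xi=o(1)$ such that*
$$\sum_y\big(K^t(x,y)-\hat\pi(y)\big)_+\le\mathbf P_x\Big(w>\frac1{M^2n}\Big)+\xi.$$

*Proof.* Call a path $\gamma$ of length $t$ from $x$ *good* if it is nice and
$$g(x,\gamma_s)\,g(\gamma_s,\gamma_t)\le\frac4{Mn}\qquad(L\le s\le t-L).$$
Let $\nu(y)$ be the total weight of the good paths ending at $y$. By Proposition 8(i), it suffices to prove that $\mathbb E\sum_y(\nu(y)-\hat\pi(y))_+=o(1)$. We compare both terms with
$$\rho(y)=\mathbb E[K^t(x,y)\mid B_x,B_y].$$

*From $\nu$ to $\rho$.* Given $B_x$ and $B_y$, the rest of $\sigma$ is a uniform bijection on $n-n^{o(1)}$ points. Describe a potential path $\gamma$ from $x$ to $y$ by its colours and the label pairs of its vertices. These determine its weight $c_\gamma$. For $\gamma$ compatible with the two balls, let $A_\gamma$ be the set of its pairs outside them. Apply Lemma 9 conditionally, with $k=T$ and with $\Gamma$ the set of good paths. Write $V_y$ for $V$.

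If $A_\gamma$ meets $A_{\gamma'}$, then $\gamma'$ passes through $\gamma_s$ for some $L\le s\le t-L$. The nice paths of length $t$ from $x$ to $y$ through $\gamma_s$ have total weight at most $g(x,\gamma_s)g(\gamma_s,y)$. By the definition of a good path,
$$V_y\le\frac{4T}{Mn}\,\nu(y).$$
Since $\sum_y\nu(y)\le1$ and $\mathbb E\sum_y\rho(y)=1$, the Cauchy–Schwarz inequality gives
$$\mathbb E\sum_y(\nu(y)-\rho(y))_+\le\frac2T+2T\sqrt{T/M}=o(1).$$

*From $\rho$ to $\hat\pi$.* Summing over compatible values $B$ of $B_x$ and $B'$ of $B_y$, for all $y$, we have
$$\mathbb E\sum_y(\rho(y)-\hat\pi(y))_+=\sum_{B,B'}\Big(\mathbb P(B_x=B,\,B_{X_t}=B')-\frac{\mathbb P(B\cup B'\subset\sigma)}{\operatorname{pr}(B')}\Lambda(B')\Big)_+.$$
If $B$ and $B'$ are disjoint, the fraction is at least $\operatorname{pr}(B)$. So the sum is $o(1)$ by Proposition 8(iii). ∎

Put $t_1=\lceil2(\log n)/h\rceil$. For $t\ge t_1$, Proposition 8(ii) gives
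$$\mathbb P\big(w>1/(M^2n)\big)=o(1).\tag{9}$$
Since $|u|=2u_+-u$ and $\mathbb E\sum_y\hat\pi(y)\le1$, Proposition 10 yields
$$\max_x\ \max_{t_1\le t\le T}\ \mathbb E\|K^t(x,\cdot)-\hat\pi\|_1=o(1).\tag{10}$$

## 5. The stationary law

Estimate (10) concerns typical starting states, so $\pi$ could still sit on a few traps. We now rule this out. Call a state $z$ *mixed* if $\|K^{t_1}(z,\cdot)-\hat\pi\|_1\le1/2$.

**Lemma 11.** *There is a deterministic $r=O(\log\log n)$ such that, whp, from every state a mixed state can be reached in at most $r$ steps.*

*Proof.* We leave a sparse random part of $\sigma$ unrevealed, and use it to connect every state to a mixed one.

*Step 1: growth.* Put $j=\lceil5\log_2\log n\rceil$ and $r_1=3j+2$. We claim that whp, from every $x$, at least $(\log n)^5$ states can be reached within $r_1$ steps.

Start with three active 1-labels: $x$ and two others given by (B). To process an active label $a$, reveal $b=\sigma(a)$, choose $b'\ne b$ with $P_2(b,b')>0$, and reveal $a'=\sigma^{-1}(b')$. Then replace $a$ by two labels other than $a'$ that can be reached from $a'$ in at most two 1-steps.

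If one of these five labels has appeared before in its colour, declare a *clash*. In that case stop processing $a$ at once and discard it. Discard $a'$ too if it was revealed and is active.

Run this for $j$ generations. There are $O(2^j)$ operations, each with conditional clash probability $O(2^j/n)$. So the probability of two or more clashes is $O(16^j/n^2)=o(1/n)$. A single clash damages at most two of the three binary trees. The remaining tree supplies $2^j$ states, and a union bound over $x$ proves the claim.

*Step 2: the unrevealed set.* Let $S$ contain each state independently with probability $\eta=(\log n)^{-3}$, independently of $\sigma$. By Step 1 and Chernoff's bound, whp at least $k:=\lceil(\log n)^2/2\rceil$ states of $S$ can be reached from every state within $r_1$ steps.

Let $\mathcal H$ be generated by $S$ and the restriction of $\sigma$ to $S^c$. Call the 1-labels in $S$ and the 2-labels in $\sigma(S)$ *free*. Given $\mathcal H$, the free labels are matched uniformly.

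Let $K_S$ be the chain killed on $S$, and put $\chi=K_S^{t_1}(1,\cdot)$. Both are $\mathcal H$-measurable. The expected killed mass is at most $(t_1+1)\eta=o(1)$. So by (10), whp
$$\|\chi-\hat\pi\|_1\le1/50,\qquad\|\chi\|_1\ge49/50.\tag{11}$$
Call $z$ *safe* if $\|K_S^{t_1}(z,\cdot)-\chi\|_1\le1/5$. Under (11), a safe state is mixed, because
$$\|K^{t_1}(z,\cdot)-\hat\pi\|_1\le2(1/5+1/50)<1/2.$$

Let $\varepsilon_n\to0$ bound the errors in (10) and in the local coupling of one walk. Choose integers $r_0\to\infty$ with $r_0\le\log\log n$ and $\Delta^{r_0}\varepsilon_n\to0$. Call a free $i$-label *useful* if some path of length $r_0$ starts from it with an $i$-step, then stays in $S^c$, and ends at a safe state. Usefulness is $\mathcal H$-measurable.

*Step 3: most free labels are useful.* Fix $i$, take a uniform state $z$, and condition on $z\in S$. This does not change the law of $\sigma$. For the walk from $z$, consider two events.

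- $E$: the first step has colour $i$, and $X_1,\dots,X_{r_0}\ne z$.
- $E'$: the walk visits $S\setminus\{z\}$ by time $r_0+t_1$, or visits $z$ during $[r_0,r_0+t_1]$.

The number $\mathbf P_z(E)$ depends only on the ball of radius $r_0$. On the tree it is at least $\delta\beta_*(o)$. By (2) and the local coupling, whp $\mathbf P_z(E)\ge1/r_0$. By (3),
$$\mathbb P(E')\le\eta(r_0+t_1)+C\exp(-r_0^c)+\varepsilon_n=o(1/r_0).$$
Hence whp $\mathbf P_z(E'\mid E)\le1/20$. Some path of length $r_0$ in $E$ then avoids $S$ after time 0 and ends at a state $z'$ from which the killed mass in $t_1$ steps is at most $1/20$.

By (10), with probability $1-O(\Delta^{r_0}\varepsilon_n)$, every state $z'$ within distance $r_0$ of the uniform state $z$ satisfies $\|K^{t_1}(z',\cdot)-\hat\pi\|_1\le1/20$. Our endpoint then has $\|K_S^{t_1}(z',\cdot)-\hat\pi\|_1\le1/10$, so it is safe under (11).

The expected number of $z\in S$ for which no such path exists is therefore $o(\eta n)$. So whp $|S|\ge\eta n/2$, and at least two thirds of the free labels of each colour are useful.

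*Step 4: revealing the rest.* Condition on a value of $\mathcal H$ with these last two properties. Explore forward from a state $x$ in breadth-first order. Whenever an unmatched free label is reached, reveal its partner.

Each of the first $k$ partners is useful with conditional probability at least $1/2$. So the probability that $k$ partners are revealed and none of them is useful is at most $2^{-k}=o(1/n)$. Together with Step 2 and a union bound, this shows that whp every state leads within $r_1$ steps to a state with a useful label. It therefore leads within $r=r_0+r_1$ steps to a mixed state. ∎

**Proof of Theorem 1(a) and (c).** Recall that if any two rows of a stochastic matrix have common mass at least $\theta$, then the matrix contracts total variation by a factor $1-\theta$. Work on the event of Lemma 11, and put
$$\bar K=\frac1{r+1}\sum_{j=0}^rK^{t_1+j}.$$
Each row of $\bar K$ dominates $\frac{\delta^r}{r+1}K^{t_1}(z,\cdot)$ for some mixed $z$. The laws $K^{t_1}(z,\cdot)$ of two mixed states have common mass at least $1/2$. So two rows of $\bar K$ have common mass at least $\delta^r/(2r+2)\ge(\log n)^{-C}$.

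It follows that $K$ has a unique stationary law $\pi$, and that $\|\bar K^N(1,\cdot)-\pi\|_{\rm TV}\le1/n$ for $N=\lceil(\log n)^{C+1}\rceil$. The matrix $\bar K^N$ is a convex combination, with deterministic coefficients, of powers $K^t$ with $t_1\le t\le T$. By (10),
$$\|\pi-\hat\pi\|_1\to0\quad\text{in probability.}\tag{12}$$

Distance to $\pi$ does not increase with time. So whp every mixed $z$ satisfies $\|K^s(z,\cdot)-\pi\|_{\rm TV}\le1/3$ for all $s\ge t_1$. Any two rows of $K^{t_1+r}$ then have common mass at least $\delta^r/3\ge(\log n)^{-C}$. This proves (c). It also shows that $K^s(x,\cdot)\to\pi$ for every $x$, which proves (a). ∎

## 6. Cutoff

**Proof of Theorem 1(b).** Fix $\varepsilon$ and apply Proposition 8(ii) with $\varepsilon/2$. Below, $C_\varepsilon$ is a sufficiently large constant, and $o_{\mathbb P}(1)$ denotes a term tending to 0 in probability.

*Upper bound.* Let $t=\lfloor(\log n)/h+C_\varepsilon\sqrt{\log n}\rfloor$. Since $\log M=o(\sqrt{\log n})$, whp $\mathbf P_x(w>1/(M^2n))\le\varepsilon/2$. Proposition 10 and (12) give
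$$\|K^t(x,\cdot)-\pi\|_{\rm TV}=\sum_y\big(K^t(x,y)-\pi(y)\big)_+\le\varepsilon/2+o_{\mathbb P}(1).$$

*Lower bound.* Let $t=\lceil(\log n)/h-C_\varepsilon\sqrt{\log n}\rceil$, and put
$$\mathcal A=\{y:g(x,y)\ge e^{\sqrt{\log n}}/n\}.$$
Since $g(x,X_t)\ge w$, whp $K^t(x,\mathcal A)\ge1-\varepsilon/2$. By (6), $|\mathcal A|\le(T+1)\,n\,e^{-\sqrt{\log n}}$.

To bound $\pi(\mathcal A)$, use the walk at time $t_1$. By Proposition 8(i) and (9), with probability $1-o(1)$ its path is nice and $g(x,X_{t_1})\le2M/n$. Such paths give mass at most $2M/n$ to each state. By (10) and (12),
$$\pi(\mathcal A)\le K^{t_1}(x,\mathcal A)+o_{\mathbb P}(1)\le\frac{2M|\mathcal A|}n+o_{\mathbb P}(1)=o_{\mathbb P}(1).$$
Thus whp $\|K^t(x,\cdot)-\pi\|_{\rm TV}>1-\varepsilon$. By monotonicity, the same holds at all earlier times. ∎
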